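\documentclass[twocolumn,aps,prl,amssymb]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\cO}{{\cal O}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cV}{{\cal V}}

\begin{document}

\title{Instantons and the Dynamical Field Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dynamical Distance Conjecture asserts that, at infinite distance, a tower of states becomes exponentially light in the length of the trajectory that solves the equations of motion. It has been tested successfully for flux potentials with one complex modulus. We prove that it fails with several moduli, in the same classical framework with fixed K\"ahler moduli. Whenever a perturbatively flat type IIB flux vacuum is lifted by instantons, an open set of cosmological solutions reaches infinite distance with a field range that is linear in the inverse string coupling, and hence exponential in the geodesic distance. The proof keeps all corrections to the periods and applies to an explicit Calabi-Yau orientifold. In the opposite direction, we prove the conjecture, with explicit constants and for any number of fields, for runaway potentials that fall at most exponentially with the distance.
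\end{abstract}
\maketitle

\section{Introduction}

Quantum gravity appears to limit how far a scalar field can move within one effective field theory (EFT). According to the Swampland Distance Conjecture \cite{OV}, a displacement by a large geodesic distance $d$ brings down a tower of states with mass $m_t\sim e^{-\alpha d}$. Its refined form extends this statement to fields with a potential \cite{BP,KP}.

Cosmological solutions need not follow geodesics. Landete and Shiu \cite{LS} therefore introduced the \emph{dynamical field range} $\Delta$, the length of the path that solves the equations of motion (eoms). They argued that a large mass hierarchy allows one to compute $\Delta$ along the valley of the potential. In all of their toroidal examples $\Delta$ grew only logarithmically with the moduli, and they left Calabi-Yau compactifications as an open problem. Later work showed that the valleys of asymptotic flux potentials bend just little enough to preserve this logarithm \cite{GL,CUV}.

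The most complete results on actual solutions are due to Grimm, van de Heisteeg and Revello \cite{GHR}. They classified the late-time cosmologies of one axion-saxion pair and formulated the Dynamical Distance Conjecture (DDC),
\be
m_t\sim e^{-\alpha\Delta}\, ,
\label{ddc}
\ee
for trajectories that approach an infinite distance boundary. They also identified the main threat to it: an oscillating field accumulates length without going anywhere. In their oscillating large complex structure solution, however, the saxion stops at a finite value, and power-law corrections to the periods restore \eqref{ddc} once they are included. Revello \cite{Rev} has since found that an analogous statement fails at \emph{finite} distance singularities, while concluding that the DDC appears to hold in all one-modulus infinite distance limits. To our knowledge, the case of several moduli has remained open.

The goal of this letter is to show that the DDC is false in that case. We work in the framework of \cite{GHR}: homogeneous classical solutions for the flux potential, with the K\"ahler moduli held fixed. Our counterexamples are built on the perturbatively flat vacua of Demirtas, Kim, McAllister and Moritz \cite{DKMM}, whose valleys are lifted only by instantons. We find an open set of solutions along which the axio-dilaton $\tau$ runs to infinite distance with
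\be
\Delta\asymp\im\tau\, ,\qquad d\leq\sqrt2\,\log\im\tau+O(1)\, ,
\label{main}
\ee
where $\asymp$ means that the ratio stays between two positive constants. The tower mass is then only a power of $\Delta$. This happens although the mass hierarchy diverges and the trajectory converges to the valley. Corrections to the periods cannot remove the effect, since all of them are included.

Two familiar facts underlie the mechanism. Heavy oscillating fields redshift like matter \cite{Turner}, and a modulus in a steep non-perturbative potential tracks a background fluid \cite{BCC,CLW}. We will derive what we need from the full nonlinear eoms, without adding a fluid or assuming an averaging approximation. We will also prove a bound on $\Delta$ for any number of fields, which isolates the property of the potential that the counterexample lacks.

\section{The dynamical field range}

We first relate $\Delta$ to the Hubble scale, and then determine the late-time motion in a valley with an exponentially small potential.

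\subsection{The Dynamical Distance Conjecture}

Consider real scalars $\phi^a$ with metric $G_{ab}$ and potential $V\geq0$ in an expanding, spatially flat FLRW universe in four dimensions, with $M_{\rm Pl}=1$. A prime denotes a derivative with respect to the number of e-folds $N$, which starts at $N=0$. We define
\be
u=\phi'\, ,\quad \epsilon=-\frac{H'}{H}=\frac{|u|^2}{2}\, ,\quad \nu=\frac{V}{H^2}=3-\epsilon\, .
\ee
Thus $H$ never increases and $|u|\leq\sqrt6$. The eoms are $D_Nu=-\nu u-\nabla V/H^2$. Contracting them with an arbitrary vector field $X$ gives
\be
G(X,u)'=\tfrac12({\cal L}_XG)(u,u)-\nu\,G(X,u)-\frac{X(V)}{H^2}\, ,
\label{master}
\ee
where ${\cal L}_X$ is the Lie derivative. Special cases of this identity are used in \cite{GHR,STT}.

The dynamical field range is $\Delta=\int_0^N|u|\,dN$, and $d$ denotes the geodesic distance between $\phi(0)$ and $\phi(N)$. As in \cite{GHR,Rev}, the DDC is the requirement
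\be
\Delta\leq C(1+d)
\label{ddc2}
\ee
along solutions that run to infinite distance. It is convenient to introduce $h=\log(H_0/H)=\int_0^N\epsilon\,dN$. The inequality $|u|\geq|u|^2/\sqrt6$ and the Cauchy-Schwarz inequality give the elementary bounds
\be
\sqrt{2/3}\;h\leq\Delta\leq\sqrt{2Nh}\, .
\label{basic}
\ee

\subsection{When does the conjecture hold?}

Suppose that the potential has a runaway direction. By this we mean a vector field $X$ and constants $\lambda>0$, $B\geq0$ such that
\be
|X|\leq1\, ,\qquad \tfrac12{\cal L}_XG\geq-B\,G\, ,\qquad X(V)\leq-\lambda V\, .
\label{runaway}
\ee
We claim that every solution then obeys, at all times,
\be
\sqrt{2/3}\;h\leq\Delta\leq(\lambda^{-1}+\gamma)\,h+2\, ,
\label{twosided}
\ee
where $\gamma^2=\lambda^{-2}+2(\lambda+2B)/(3\lambda)$.

Indeed, \eqref{master} gives $G(X,u)'\geq3\lambda-(\lambda+2B)\epsilon-3|u|$. Integrating and using $|G(X,u)|\leq\sqrt6$, we find
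\be
3\lambda N\leq(\lambda+2B)h+3\Delta+2\sqrt6\, .
\ee
Substituting this into $\Delta^2\leq2Nh$ yields
\be
\Big(\Delta-\frac h\lambda\Big)^2\leq\gamma^2h^2+\frac{4\sqrt6}{3\lambda}\,h\leq(\gamma h+2)^2\, ,
\ee
since $\gamma\geq\lambda^{-1}$. This proves \eqref{twosided}.

For runaway potentials, then, the DDC holds \emph{if and only if} $H$ falls at most exponentially with $d$. Because $3H^2\geq V$, a sufficient condition is
\be
V\geq V_*e^{-\Lambda d}\, ,\qquad V_*>0\, .
\label{floor}
\ee
In that case
\be
\Delta\leq\frac{\lambda^{-1}+\gamma}{2}\Big(\Lambda d+\log\frac{3H_0^2}{V_*}\Big)+2\, .
\label{positive}
\ee
For a single field with $V\propto e^{-\lambda\phi}$, the coefficient of $d$ tends to its optimal value $1$ as $\lambda\to0$.

As an application, take any number of axion-saxion pairs with
\be
G=\sum_iC_i\frac{ds_i^2+d\theta_i^2}{s_i^2}\, ,\quad
V=\sum_\ell\rho_\ell(\theta)\prod_is_i^{-\ell_i}\, .
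\label{poly}
\ee
Here the sum over $\ell$ is finite, $\rho_\ell\geq0$, and $\sum_\ell\rho_\ell$ is bounded away from zero. Assume that all terms decay along a common direction $n$, so that $n\cdot\ell>0$. We normalize $\sum_iC_in_i^2=1$ and take $X=\sum_in_is_i\partial_{s_i}$. Then \eqref{runaway} and \eqref{floor} hold with
\be
\lambda=\min_\ell n\cdot\ell\, ,\quad B=\max_i|n_i|\, ,\quad \Lambda^2=\max_\ell\sum_i\frac{\ell_i^2}{C_i}\, .
\ee
In \eqref{floor} and \eqref{positive} one may even replace $d$ by the distance between the saxions alone.

The leading asymptotic Hodge norm of a flux is of the form \eqref{poly} \cite{GLV}. Its coefficients are the squared components of the flux after a unipotent axion shift. Their sum is bounded below because, in a triangular basis, the shift leaves the first nonzero component unchanged. Hence the DDC holds for all such potentials with a common runaway direction. Note that the slope in \eqref{positive} depends only on $C_i$ and on the exponents. The sizes of the fluxes, and thus any mass hierarchy, enter only through the logarithm.

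\subsection{Does the field range follow the valley?}

We now turn to valleys that violate \eqref{floor}. Let $s,\theta$ be the light fields and $y=(y^1,y^2,\dots)$ the heavy ones, in a region
\be
\cR=\{s>s_*,\ |y|<y_*,\ \theta\in\mathbb{R}\}\, ,
\ee
with $s_*$ large and $y_*$ small. We will use the vector fields and the small parameter
\be
E_1=s\partial_s\, ,\quad E_2=s\partial_\theta\, ,\quad Y=y\cdot\partial_y\, ,\quad \eta=\frac1s+|y|\, .
\ee
We write $O(f)$ for a quantity bounded by $Cf$ uniformly in $\cR$, and $\cO(f)$ if the same is also true of its derivatives along $E_1$, $E_2$ and $Y$.

We make two assumptions, which will be verified for Calabi-Yau compactifications in the next section. First, in the coframe $\omega=(ds/s,\,d\theta/s,\,dy)$ the metric is
\be
G=\big[c_{ab}(y)+\cO(s^{-3})\big]\,\omega^a\omega^b\, ,
\label{HG}
\ee
where $c$ is smooth and $c(0)={\rm diag}(L^2,L^2,1,\dots,1)$. Second, there are a constant matrix $\cM^2>0$ and a function
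\be
U(s)=A\,s^re^{-\beta s}\, ,\qquad A,\beta>0\, ,
\ee
such that
\begin{subequations}\label{HV}
\begin{align}
V&=\tfrac12\,y\cdot\cM^2y+U+O\big(\eta(|y|^2+U)\big)\, ,\label{HVa}\\
Y(V)&=y\cdot\cM^2y+O\big(\eta(|y|^2+U)\big)\, ,\label{HVb}\\
E_j(V)&=-\delta_{j1}\,\beta sU+O\big(\eta sU+s^{-2}|y|^2\big)\, .\label{HVc}
\end{align}
\end{subequations}
The heavy masses may be degenerate or resonant. The axion $\theta$ may be absent, in which case $E_2$ is simply dropped.

To describe the state of the light fields, define
\be
P_j=\frac{G(E_j,u)}{L}\, ,\qquad g=\frac U{H^2}\, ,\qquad \Omega=\frac{|P|^2}{2}+g\, .
\ee
Up to $O(\eta)$, their share of the total energy is $\Omega/3$.

Our main result is the following. \emph{For every $0<\delta<1$ there is an $H_\delta>0$ such that each solution starting in $\cR$ with $H_0<H_\delta$ and $\Omega(0)<3-2\delta$ stays in $\cR$ for all $N\geq0$. As $N\to\infty$, it satisfies}
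\begin{gather}
y\to0\, ,\qquad \frac hN\to\frac32\, ,\qquad \frac sN\to\frac3\beta\, ,\label{thm1}\\
\frac{\beta}{\sqrt6}\leq\liminf\frac\Delta s\leq\limsup\frac\Delta s\leq\frac{\beta}{\sqrt3}\, .\label{thm2}
\end{gather}
The hypothesis only asks that the heavy fields initially carry a fixed fraction of a small energy. It defines an open set of initial data. This set is not empty, since it contains fields released from rest with $y$ small and $U\ll|y|^2$. We prove the result in four steps.

\paragraph{Trapping.}
By \eqref{HVa}, $V$ is comparable to $|y|^2+U$ in $\cR$, and $U$ is decreasing there. Since $V\leq3H^2$,
\be
|y|\leq CH\, ,\qquad U(s)\leq CH^2\, .
\label{trap}
\ee
For small $H_0$ the solution therefore cannot reach the boundary of $\cR$. As $|u|$ is bounded, it exists for all $N$. Let $\bar\eta(N)$ be the supremum of $\eta$ over all times after $N$, and let $\eta_0=\bar\eta(0)$. By \eqref{trap}, $\eta_0$ is as small as we wish if $H_0$ is small. Note also that $g$ and $|y|^2/H^2$ are bounded.

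\paragraph{Evolution equations.}
Equation \eqref{HG} implies
\begin{align}
(P_1,P_2)&=\frac Ls\,(s',\theta')+O(|y|+s^{-3})\, ,\label{Pv}\\
6-2\nu=|u|^2&=|P|^2+|y'|^2+O(\eta)\, .\label{kin}
\end{align}
The only nonzero Lie derivatives of the coframe are ${\cal L}_{E_1}\omega^2=-\omega^2$, ${\cal L}_{E_2}\omega^2=\omega^1$ and ${\cal L}_Ydy=dy$, where $\omega^1=ds/s$ and $\omega^2=d\theta/s$. Applying \eqref{master} to $E_1$ and $E_2$ and using \eqref{HVc}, we obtain
\begin{subequations}\label{Peq}
\begin{align}
P_1'&=-\nu P_1-\frac{P_2^2}{L}+\frac\beta L\,sg+R_1\, ,\label{P1}\\
P_2'&=-\nu P_2+\frac{P_1P_2}{L}+R_2\, ,
\end{align}
\end{subequations}
with $R_j=O(\eta sg+s^{-2}+|y|)$. All terms on the right of \eqref{P1} that do not contain $sg$ are bounded, and so is $P_1$. For small $\eta_0$, integration therefore gives
\be
\int_Isg\,dN\leq C
\label{sg}
\ee
on every interval $I$ of unit length.

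From the definition of $g$ and \eqref{Pv} we have
\be
g'=-\frac\beta L\,sgP_1+2\epsilon g+O(\eta sg)\, .
\ee
In $\Omega'=P\cdot P'+g'$ the terms $sgP_1$ cancel, and so do the terms cubic in $P$. Since $g\leq\eta sg$, what remains is
\be
\Omega'=-2\nu\,\Omega+O\big(\eta(1+sg)\big)\, .
\label{Om}
\ee

Finally we apply \eqref{master} to $Y$, setting $J=G(Y,u)=O(|y|)$. With \eqref{HVa} and \eqref{HVb} this gives $J'=|y'|^2-2(\nu-g)+O(\eta)$. Eliminating $|y'|^2$ through \eqref{kin}, we arrive at the virial relation
\be
\nu=\frac{3-\Omega}{2}+g-\frac{J'}{4}+O(\eta)\, .
\label{virial}
\ee

\paragraph{The heavy fields dominate.}
Let $[0,N_*)$ be the maximal interval on which $\Omega<3-\delta$. For $N_1\leq N_2$ in this interval and $\eta_0$ small, \eqref{virial} implies
\be
\int_{N_1}^{N_2}\nu\,dN\geq\frac\delta4(N_2-N_1)-C\eta_0\, .
\label{friction}
\ee
We solve \eqref{Om} by variation of constants and bound the source on each unit interval with \eqref{sg}. The result is
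\be
\Omega(N_2)\leq e^{C\eta_0-\delta(N_2-N_1)/2}\,\Omega(N_1)+C_\delta\,\bar\eta(N_1)\, .
\label{gron}
\ee
Taking $N_1=0$ and $\eta_0$ small gives $\Omega\leq3-3\delta/2$ throughout the interval. Hence $N_*=\infty$.

Next we integrate $\epsilon=3-\nu$ using \eqref{virial}. By \eqref{sg} the term $g$ contributes no more than the error term, so
\be
h=\int_0^N\frac{3+\Omega}{2}\,dN+O\Big(1+\int_0^N\bar\eta\,dN\Big)\, .
\label{hN}
\ee
In particular $h\geq N-C$. By \eqref{trap}, $|y|\leq Ce^{-N}$ and $s\to\infty$, so $\bar\eta\to0$. Sending first $N_2$ and then $N_1$ to infinity in \eqref{gron} shows that $\Omega\to0$. Equation \eqref{hN} now gives $h/N\to3/2$, and the second bound in \eqref{trap} gives
\be
\liminf\,s/N\geq3/\beta\, .
\label{slow}
\ee

\paragraph{The light field does not overshoot.}
Let $S$ be the closed set of times at which $g\geq s^{-3}$. On $S$ we have $s^3U(s)\geq H^2$, and therefore
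\be
s\leq\big(3/\beta+o(1)\big)N\, ,\qquad N\in S\, .
\label{onS}
\ee
Consider an interval $(N_1,N_2)$ disjoint from $S$, with $N_1$ large. There $sg\leq s^{-2}$. Equations \eqref{Peq} and \eqref{slow} then give $|P|'\leq-\nu|P|+CN^{-2}$ almost everywhere. Together with \eqref{friction}, this implies that the integral of $|P|$ over the interval is at most $C(|P(N_1)|+N_1^{-1})$. By \eqref{Pv},
\be
\Big|\log\frac{s(N_2)}{s(N_1)}\Big|\leq C\Big(|P(N_1)|+\frac1{N_1}\Big)\, .
\label{gap}
\ee
The right side is independent of $N_2$ and tends to zero as $N_1\to\infty$.

Since $s\to\infty$, \eqref{gap} shows that $S$ is unbounded. For any large $N$, let $N_1$ be the last time in $S$ that does not exceed $N$. Then \eqref{gap} and \eqref{onS} give
\be
s(N)\leq(1+o(1))\,s(N_1)\leq\big(3/\beta+o(1)\big)N\, .
\ee
With \eqref{slow}, this proves \eqref{thm1}. Inserting \eqref{thm1} into \eqref{basic} gives \eqref{thm2} and completes the proof.

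The geodesic distance is far smaller than $\Delta$. If $\theta$ is periodic or absent, we can join the endpoints along the valley, so
\be
d\leq L\log s+O(1)\, .
\label{dup}
\ee
Unwrapping $\theta$ does not change the conclusion. In that case $|\theta'|\leq Cs$ gives $|\theta|=O(N^2)$, and a path that crosses over at $s\sim N^2$ shows that $d=O(\log N)$.

\section{A Calabi-Yau example}

We now realize these valleys in type IIB orientifolds with $n$ complex structure moduli $z^i$. At fixed K\"ahler moduli, the no-scale potential \cite{GKP} and the metric are
\be
V=e^KK^{I\bar J}D_IW\overline{D_JW}\, ,\quad G=2K_{I\bar J}\,dZ^Id\bar Z^J\, ,
\ee
where $Z=(\tau,z^i)$ and the constant volume factor is absorbed in $W$. Near large complex structure,
\be
e^{-K}\propto\im\tau\,\big[\kappa_{ijk}\,\im z^i\,\im z^j\,\im z^k+\xi+\dots\big]\, .
\label{Kpot}
\ee
Here $\kappa_{ijk}$ are the intersection numbers of the mirror, $\xi$ is the constant $\zeta(3)$ correction, and the dots stand for the convergent series of instanton terms.

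We use the following construction from \cite{DKMM}. Take integer vectors $\vec M$ and $\vec K$ such that $\cN_{ij}=\kappa_{ijk}M^k$ is invertible, $p=\cN^{-1}\vec K$ lies inside the K\"ahler cone of the mirror, and $\vec K\cdot p=0$. Subject to the integrality and tadpole conditions given there, these vectors define fluxes for which
\be
W\propto\tfrac12\cN_{ij}(z-p\tau)^i(z-p\tau)^j+\sum_qb_q\,e^{2\pi iq\cdot z}\, .
\label{Wpot}
\ee
The sum runs over effective curve classes of the mirror, and $b_q$ is $\vec M\cdot q$ times the corresponding coefficient of the prepotential, up to a common factor. Without instantons, $W=dW=0$ on the line $z=p\tau$. No correction to $K$ can therefore lift this valley.

\subsection{Validity of the assumptions}

Let $K_0$ be \eqref{Kpot} with only the cubic term kept, and let $\hat p=(1,p)$. The Hessian of $K_0$ with respect to $\im Z$ is positive at $\hat p$. We choose real vectors $e_A$, $A=1,\dots,n$, spanning the complement of $\hat p$ orthogonal in this Hessian, and write
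\be
Z=T\hat p+\tilde\psi^Ae_A\, ,\qquad T=\theta+is\, .
\ee
The function $e^{-K_0}$ is a homogeneous quartic in $\im Z$, so the Hessian applied to $\hat p$ is minus the gradient. It follows that
\be
K_0=-4\log s+\hat K(\im\tilde\psi/s)\, ,\qquad\nabla\hat K(0)=0\, .
\label{K0}
\ee
We normalize the $e_A$ so that $\partial_A\partial_B\hat K(0)=2\delta_{AB}$. The quadratic part of $W$ has kernel spanned by $\hat p$. It thus equals $\frac12\tilde\cN_{AB}\tilde\psi^A\tilde\psi^B$ with $\tilde\cN$ invertible.

For $|\tilde\psi|/s$ small, $\im z/s$ stays in a compact subset of the K\"ahler cone. All instanton terms in $K$ and $W$, and their derivatives, are then $O(e^{-cs})$ for some $c>0$. By the contraction principle, $\partial W/\partial\tilde\psi=0$ has a unique small solution $\psi_*(T)$ at large $s$. It is holomorphic and exponentially small, and it is periodic because $p$ is rational. In the holomorphic coordinates $T$ and $\psi=\tilde\psi-\psi_*(T)$, Taylor's theorem gives
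\begin{align}
W&=W_{\rm eff}(T)+W_h\, ,\nonumber\\
W_h&=\tfrac12\tilde\cN_{AB}\psi^A\psi^B+O(|\psi|^2e^{-cs})\, .
\end{align}
The function $W_{\rm eff}$ is holomorphic, periodic and decaying. We say that the valley is \emph{lifted} if it is not identically zero. In that case
\be
W_{\rm eff}=b\,e^{2\pi ip_0T}\big(1+O(e^{-cs})\big)\, ,\quad b\neq0\, ,\quad p_0>0\, .
\ee
The shift $\psi_*$ affects $W_{\rm eff}$ only at second order in the instantons. So if a single class minimizes $q\cdot p$ among those with $b_q\neq0$, then $p_0$ is that minimum.

Now set $y=(\re\psi,\im\psi)/s$. The K\"ahler potential differs from \eqref{K0}, with $\psi$ in place of $\tilde\psi$, by a term that is $O(s^{-3})$ together with all its derivatives along $s\partial_T$, $s\partial_\psi$ and their conjugates. The metric derived from \eqref{K0} is invariant under real shifts of $T$ and under a common rescaling of $T$ and $\psi$. At $\psi=0$ it equals $(2|dT|^2+|d\psi|^2)/s^2$. This establishes \eqref{HG} with $L=\sqrt2$.

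For the potential, define $F_I=s\,e^{K/2}D_IW$, so that $V=s^{-2}K^{I\bar J}F_I\bar F_J$. Each of $s^{-2}K^{I\bar J}$, $s^2e^{K/2}$ and $sK_I$ is a smooth function of $y$ plus $\cO(s^{-3})$. We denote this function by $e_0(y)>0$ in the case of $s^2e^{K/2}$. Since $\nabla\hat K(0)=0$, both $sK_A$ and $s^{-2}K^{T\bar A}$ are $\cO(\mu)$, where $\mu=|y|+s^{-3}$. The contributions of $W_h$ and $W_{\rm eff}$ to $F$ are therefore
\begin{align}
F^h_A&=f_A(y)+\cO(s^{-3}|y|)\, ,\nonumber\\
F^h_T&=f_T(y)+\cO(s^{-3}|y|^2)\, ,\nonumber\\
F^{\rm eff}_T&=\frac bs\,e^{2\pi ip_0T}\big[2\pi ip_0\,e_0(y)+\cO(s^{-1})\big]\, ,\nonumber\\
F^{\rm eff}_A&=\frac bs\,e^{2\pi ip_0T}\,\cO(\mu/s)\, ,
\end{align}
with smooth $f_A=e_0(0)\tilde\cN_{AB}\psi^B/s+O(|y|^2)$ and $f_T=O(|y|^2)$. Squaring, we find
\begin{align}
V={}&V_0(y)+\cO(s^{-3}|y|^2)+U(s)\big[f(y)+\cO(s^{-1})\big]\nonumber\\
&+\re\big[s^{-1}e^{2\pi ip_0T}\,\cO(|y|\mu)\big]\, ,
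\label{Vexp}
\end{align}
where $f$ is smooth with $f(0)=1$, and
\be
U=A\,s^{-2}e^{-4\pi p_0s}\, ,\qquad A>0\, .
\ee
Moreover $V_0=\frac12y\cdot\cM^2y+O(|y|^3)$, and $\cM^2>0$ because $\tilde\cN$ is invertible.

A derivative $E_j$ acting on an exponential costs at most one power of $s$. The last term of \eqref{Vexp} and its derivatives along $E_j$ and $Y$ are thus bounded by
\be
Cs\sqrt U\,\big(|y|^2+s^{-3}|y|\big)\leq Cs^{-2}\big(|y|^2+U\big)\, .
\ee
Since $E_j$ annihilates functions of $y$, the remaining terms give \eqref{HV} directly, with $\beta=4\pi p_0$.

We conclude that \eqref{thm1} and \eqref{thm2} hold for every lifted valley of this type. Along these solutions $s|y|\to0$, so $\tau-T\to0$. The axion $\theta$ is periodic, and the dilaton term of the metric alone bounds $d$ from below. Hence
\be
\tfrac1{\sqrt2}\log s-C\leq d\leq\sqrt2\,\log s+C\, .
\ee
The solutions reach infinite distance and obey \eqref{main}, in contradiction with \eqref{ddc2}.

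For a concrete case, take the orientifold of the degree 18 hypersurface in $\mathbb{CP}_{[1,1,1,6,9]}$ used in \cite{DKMM}. Its $\mathbb{Z}_6\times\mathbb{Z}_{18}$ invariant locus is a consistent truncation with $n=2$. It has $\kappa_{111}=9$, $\kappa_{112}=3$, $\kappa_{122}=1$ and $\kappa_{222}=0$ \cite{CFKM}. The fluxes
\be
\vec M=(-16,50)\, ,\qquad\vec K=(3,-4)
\ee
give $p=(2/5,3/10)$ and contribute $124$ to a tadpole of $138$. The unique leading class is $q=(0,1)$. Its Gopakumar-Vafa invariant is $3$ and $\vec M\cdot q=50$, so $b_q\neq0$ and $p_0=3/10$. On the weak coupling side of the racetrack barrier we therefore have an open set of solutions of the truncated theory with
\be
\frac{\im\tau}{N}\to\frac5{2\pi}\, ,\qquad 1.5\,\im\tau<\Delta<2.2\,\im\tau
\ee
at late times.

\subsection{The DDC in different regimes}

The role of the instantons is easiest to see for a single hyperbolic plane, with
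\be
G=L^2\,\frac{ds^2+d\vartheta^2}{s^2}\, ,\qquad V=m^2\frac{\vartheta^2}{s^2}+U(s)\, .
\ee

\paragraph{Power-law lifting.}
If $U\propto s^{-k}$ with $k>0$, the potential is of the form \eqref{poly}, and \eqref{positive} gives the DDC for all solutions. This agrees with the way in which corrections restore the conjecture in \cite{GHR,Rev}. The bound on $\Delta/d$ grows with $k$.

\paragraph{Exponential lifting.}
If $U\propto e^{-\beta s}$, the runaway condition \eqref{runaway} still holds for $s\geq1$, but \eqref{floor} does not. With $y=L\vartheta/s$ and no light axion, \eqref{HG} and \eqref{HV} are satisfied, and so $\Delta\asymp s$. The assumption \eqref{floor} therefore cannot be dropped, even for one modulus. We do not know whether a one-parameter Calabi-Yau family realizes this case.

\section{Discussion}

We have shown that the dynamical field range in a Calabi-Yau flux compactification can grow exponentially with the geodesic distance. The oscillating heavy fields add length at a steady rate per e-fold. The instantons keep pushing the light field toward infinite distance, but only as fast as $\log N$ in canonical units. Any tower with $m_t\geq c\,(\im\tau)^{-\alpha}$ then obeys $m_t\geq c'\Delta^{-\alpha}$, so no such tower satisfies \eqref{ddc}. The original conjecture \cite{OV}, which refers to $d$, is unaffected.

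This also sharpens the role of the mass hierarchies discussed in \cite{LS}. In our solutions the heavy masses tend to constants, while $H$ and the light mass vanish exponentially in $N$. The length of the valley, including the kinetic terms of the stabilized fields, is $\sqrt2\log s+O(1)$. Nevertheless $\Delta\asymp s$. A hierarchy, however large, does not make the valley length a good estimate of $\Delta$ unless the heavy fields are also unexcited.

Our counterexample concerns the classical homogeneous eoms at fixed K\"ahler moduli, which is the setting in which the DDC was proposed and tested. Three further effects lie outside it. First, decay or fragmentation of the heavy condensate can end the oscillations, as noted for decays in \cite{Rev}. Second, although $H$ stays far below the tower scale at late times, the tower eventually drops below the heavy masses. Third, the volume may be free to move, in which case the appendix shows that the Kaluza-Klein tower restores \eqref{ddc} under mild conditions. A valid form of the DDC must thus rely on additional input of this kind. It cannot follow from the geometry of the moduli space and the flux potential alone.

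It would be interesting to analyze the valleys with $W_{\rm eff}\equiv0$, which our result does not cover, and to determine whether the counterexample survives when the K\"ahler moduli are stabilized dynamically.

\appendix
\section{Appendix: A Dynamical Volume}

Here we let the K\"ahler moduli evolve, for an arbitrary Calabi-Yau orientifold with $h^{1,1}_-=0$ and arbitrary fluxes. The argument adapts the use of a universal runaway direction in \cite{STT}; see also \cite{CR}.

At tree level the K\"ahler potential contains $K_{\cV}=-2\log\cV$, where $\cV$ is homogeneous of degree $3/2$ in the four-cycle volumes $t^\alpha$. The potential is $\cV^{-2}$ times a nonnegative function of $\tau$ and $z$. The K\"ahler axions appear neither in $V$ nor in the metric, so they remain at rest if they start at rest, as we assume.

The metric on the volumes is $\frac12\partial_\alpha\partial_\beta K_{\cV}\,dt^\alpha dt^\beta$. By homogeneity, $X=\sqrt{2/3}\,t^\alpha\partial_\alpha$ is a unit Killing vector, it is the gradient of $\sigma=\sqrt{2/3}\,\log\cV$, and $X(V)=-\sqrt6\,V$. Equation \eqref{master} becomes
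\be
\sigma''=\nu\,(\sqrt6-\sigma')\geq0\, .
\ee
Suppose that $\sigma'(0)\geq0$ and that $V$ does not vanish identically along the solution. Then $\sigma'(N_1)>0$ at some time $N_1$. Since $\sigma'$ is nondecreasing and $|u|\leq\sqrt6$,
\be
\Delta(N)-\Delta(N_1)\leq\frac{\sqrt6}{\sigma'(N_1)}\,\big[\sigma(N)-\sigma(N_1)\big]
\ee
for as long as the solution stays in the geometric regime. The Kaluza-Klein scale $\cV^{-2/3}=e^{-\sqrt{2/3}\,\sigma}$ therefore falls exponentially in $\Delta$, whatever the motion of $\tau$ and $z$.

\end{document}
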